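\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\width}{\mathrm{width}}
\let\geq\geqslant
\let\leq\leqslant
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Constrained Two-Line Centers without Decision Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-line center problem is to cover $n$ points in the plane by two strips,
making the wider one as narrow as possible.
Ahn and Bae solved it in $O(n\log n)$ time when both orientations are prescribed,
in $O(n\log^3 n)$ time when one is prescribed,
and in $O(n^2\alpha(n)\log n)$ time when the angle between the strips is prescribed.
We give short, direct proofs of these results, with running times
$O(n\log n)$, $O(n\log n)$, and $O(n^2\log n)$, respectively.
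The second bound matches a recent one of Chung, Maheshwari, and Smid,
and the third removes the inverse Ackermann factor for every angle.
The algorithms are deterministic and need neither a decision procedure nor general position.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points in the plane.
A \emph{two-line center} of $P$ is a pair of lines for which the largest distance
from a point of $P$ to the nearer line is as small as possible.
Agarwal and Sharir~\cite{AS94} computed one in $O(n^2\log^5 n)$ time,
and Jaromczyk and Kowaluk~\cite{JK95} lowered this to $O(n^2\log^2 n)$;
see also Glozman et al.~\cite{GKS98}.

In 2024, Ahn and Bae~\cite{AB24} showed that three constraints on the orientations of the lines
allow faster algorithms.
They obtained $O(n\log n)$ time for two fixed orientations,
$O(n\log^3 n)$ time and $O(n\log n)$ space for one fixed orientation,
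and $O(n^2\alpha(n)\log n)$ time and $O(n^2)$ space for a fixed angle,
where $\alpha$ is the inverse Ackermann function.
In the last two cases they first design a decision algorithm,
then use it to confine the optimum to a narrow interval,
and finally run a second algorithm inside that interval.
For one fixed orientation, this takes two dynamic width structures~\cite{AS91,Chan03}
and selection in sorted matrices.
For a fixed angle, it takes levels in an arrangement of lines and hyperbolas,
linear-time polygon triangulation, the search technique of~\cite{GKS98},
and a sweep by a strip of varying width.

This paper proves all three optimization results directly,
from planar convex hulls and envelopes of half-lines.
The auxiliary decision algorithms of~\cite{AB24} are neither used nor reproved.
Our results and approaches are as follows.
\begin{enumerate}[(1)]
\item \textit{(Two fixed orientations)}
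 The time is $O(n\log n)$, or $O(n)$ for sorted input.
 This is essentially the monotone walk of~\cite{AB24}, which is already simple.
 We state it in a form that also solves the next problem.
\item \textit{(One fixed orientation)}
 The time and space are $O(n\log n)$.
 Sort $P$ across the fixed orientation.
 The free strip is then flush with a hull edge of a prefix, a hull edge of a suffix,
 or a common tangent of a prefix and a suffix.
 There are $O(n)$ edges of the first two kinds, and each is settled by one binary search.
 The same walk as before handles the tangents, so the width of a changing set is never maintained.
\item \textit{(Fixed angle of intersection)}
 The time is $O(n^2\log n)$ and the space is $O(n^2)$.
 Unless one strip suffices, some optimal solution leaves an uncovered wedge with an input point on each side.
 The bisector of this wedge splits $P$, and the split determines a solution that is at least as good.
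 All the candidates can be read off from seven envelopes per point, each of linear size.
\end{enumerate}

\paragraph*{Related work.}
Chung, Maheshwari, and Smid~\cite{CMS26} were the first to reach $O(n\log n)$ time
for one fixed orientation, and they proved this bound optimal.
Their treatment also begins with a decision algorithm, which takes linear time on sorted input.
For this variant our contribution is the direct proof, not the bound.
Two particular angles have been solved with better bounds than in~\cite{AB24}.
Bae~\cite{Bae20} handled parallel lines in $O(n^2)$ time,
and Ahn, Bae, and Yoon~\cite{ABY25} handled orthogonal lines in $O(n^2\log n)$ time and $O(n)$ space.
Our algorithm attains the latter time bound for every angle, but not the linear space bound.

Several of our ingredients have earlier sources.
Common tangents of a prefix and a suffix, and envelopes that track extreme points during a rotation,
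both appear in~\cite{AB24}.
Aronov and Dulieu~\cite{AD13} cover points by a V-shape by splitting them along the line
through its two corners and examining the extreme points on either side.
Empty wedges supported by two points are familiar from rotating rectilinear hulls~\cite{BLACC09}.
The simultaneous binary search in Lemma~\ref{lem:line}
is in the style of Overmars and van Leeuwen~\cite{OvL81} and Kirkpatrick and Snoeyink~\cite{KS95}.

\paragraph*{Preliminaries.}
We work in the real RAM.
A \emph{strip} is the closed region bounded by two parallel lines, which may coincide,
and a \emph{two-strip} is a pair of strips.
The \emph{width} of a two-strip is that of its wider member.
In each section we seek a two-strip of minimum width $w^*$ that encloses $P$ and obeys the constraint;
its two midlines solve the line center problem.
The minimum exists because $P$ has finitely many bipartitions and the set of orientations is compact.
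We write $\width_\theta(S)$ for the least width of a strip of orientation $\theta$ enclosing $S$,
and $\width(S)=\min_\theta\width_\theta(S)$. Both are $0$ if $|S|\leq 1$.

We use three classical facts. A hull that is a segment counts as having one edge.
\begin{enumerate}[(F1)]
\item If $|S|\geq2$, some minimum-width strip enclosing $S$ has an edge of $\conv(S)$ on its boundary.
 Such a strip can be found in $O(|S|\log|S|)$ time~\cite{HT88}.
\item On $n$ lexicographically sorted points, Graham's scan builds the hull of every prefix in turn,
 as two chains stored in arrays, with $O(n)$ pushes and pops in total~\cite{And79}.
 Hence these hulls have $O(n)$ distinct edges,
 and a log of the operations lets us run the scan backwards in $O(n)$ time.
\item For convex polygons with at most $n$ vertices stored in this way, $O(\log n)$ time suffices
 to find an extreme vertex in a given direction,
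 or the outer common tangents of two polygons separated by a given line~\cite{OvL81}.
\end{enumerate}

\section{Two fixed orientations}\label{sec:two}

Here the two strips must have given orientations $\phi$ and $\theta$.
Rotate the plane so that $\phi=0$,
and list the points as $p_1,\ldots,p_n$, with $y$-coordinates $y_1\leq\cdots\leq y_n$.
Put $P_{<i}=\{p_k\mid k<i\}$ and $P_{>j}=\{p_k\mid k>j\}$.
The horizontal strip covers a run $p_i,\ldots,p_j$, which we may take to be nonempty,
and the second strip must cover $Q_{ij}=P_{<i}\cup P_{>j}$.
With $h(i,j)=y_j-y_i$ and $g(i,j)=\width_\theta(Q_{ij})$, we thus have
\begin{equation}\label{eq:opt}
 w^*=\min_{1\leq i\leq j\leq n}\max\{h(i,j),g(i,j)\}.
\end{equation}
When the run is extended, $h$ does not decrease and $g$ does not increase.

The following \emph{walk} keeps a value $w\geq w^*$ that never increases.
It starts at $(i,j)=(1,1)$ and repeats two steps while $j\leq n$ and $w>0$.
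\begin{enumerate}
\item \emph{Visit} $(i,j)$: lower $w$, if necessary, so that $w^*\leq w\leq\max\{h(i,j),g(i,j)\}$.
\item If $h(i,j)\geq w$, increase $i$ by one. Otherwise, increase $j$ by one.
\end{enumerate}

\begin{lemma}\label{lem:walk}
For any $g$ that does not increase when the run is extended, and $w^*$ given by~\eqref{eq:opt},
the walk makes fewer than $2n$ visits and ends with $w=w^*$.
\end{lemma}
\begin{proof}
Since $h(i,i)=0$, every visited pair has $i\leq j\leq n$, and each round increases $i+j$.
This bounds the number of visits.
If $w$ reaches $0$, we are done.
Otherwise, let $(i^*,j^*)$ attain~\eqref{eq:opt},
and consider the step that leaves the region $i\leq i^*$, $j\leq j^*$.
If it increases $i$, then $w\leq h(i^*,j)\leq h(i^*,j^*)\leq w^*$.
If it increases $j$, then $h(i,j^*)<w$, so the visit has ensured
$w\leq g(i,j^*)\leq g(i^*,j^*)\leq w^*$.
\end{proof}

In $O(n)$ time we tabulate, for all prefixes and suffixes,
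the smallest and largest coordinate in a direction normal to $\theta$.
Then $g(i,j)$ is available in constant time,
and a visit simply replaces $w$, initially $\infty$, by $\min\{w,\max\{h(i,j),g(i,j)\}\}$.
Here and below, we store with $w$ a two-strip that attains it.

\begin{theorem}\label{thm:two}
A two-line center of $n$ points with two prescribed orientations can be found in $O(n\log n)$ time.
If the points are sorted across one of the two orientations, $O(n)$ time suffices.
\end{theorem}

\section{One fixed orientation}\label{sec:one}

Now the first strip is horizontal and the second is free.
We keep the notation of Section~\ref{sec:two}, but set $g(i,j)=\width(Q_{ij})$,
so that~\eqref{eq:opt} and Lemma~\ref{lem:walk} still apply.
Ties in $y$ are broken by $x$.
The resulting order is that of $y+\varepsilon x$ for a small $\varepsilon>0$,
so a line separates $P_{<i}$ from $P_{>j}$ whenever $i\leq j$.

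\subsection{Second strip with a given bounding line}

A strip is \emph{based on} a closed halfplane $\Gamma$ if it lies in $\Gamma$
and is bounded on one side by $\partial\Gamma$.
Let $w(\Gamma)\geq w^*$ be the optimal width when the second strip must be based on $\Gamma$.

\begin{lemma}\label{lem:line}
For any $O(n)$ halfplanes $\Gamma$, all the values $w(\Gamma)$
can be computed in $O(n\log n)$ time and space.
\end{lemma}
\begin{proof}
Fix $\Gamma$.
For $S\subseteq P$, let $\kappa(S)$ be the least width of a strip based on $\Gamma$ that encloses $S$,
or $\infty$ if $S\not\subseteq\Gamma$.
Then $F(i)=\kappa(P_{<i})$ is nondecreasing, $G(j)=\kappa(P_{>j})$ is nonincreasing, and
\[
 w(\Gamma)=\min_{1\leq i,j\leq n}c(i,j),\qquad\text{where } c(i,j)=\max\{F(i),\,G(j),\,y_j-y_i\}.
\]
Pairs with $j<i$ do no harm, since for them the second strip alone covers $P$.

Take a balanced binary tree on $1,\ldots,n$, and regard its nodes as intervals of indices.
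We move two nodes $I$ and $J$ down from the root,
so that the minimum of $c$ either has been recorded or is attained on $I\times J$.
Let $i$ be the first index of the upper child of $I$, and $j$ the last index of the lower child of $J$;
for a leaf, take its only index.
Record $c(i,j)$.

Suppose that neither node is a leaf.
At least one of $F(i)$ and $G(j)$ is a largest or a smallest of the three numbers
$F(i)$, $G(j)$, $y_j-y_i$.
Say it is $F(i)$; the other case is symmetric.
\begin{itemize}
\item If $F(i)$ is largest, then $c(i',j')\geq F(i)=c(i,j)$ for all $i'\geq i$ and all $j'$.
 Move $I$ to its lower child.
\item If $F(i)$ is smallest, then $G(j')\geq F(i)$ for $j'\leq j$,
 and $y_{j'}-y_i\geq F(i)$ for $j'\geq j$.
 Hence $c(i,j')=\max\{G(j'),y_{j'}-y_i\}\leq c(i',j')$ for all $i'\leq i$ and all $j'$.
 Move $I$ to its upper child.
\end{itemize}
If only $J$ is a leaf, what remains is an ordinary binary search:
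move $I$ to its lower child if $F(i)\geq y_j-y_i$, and to its upper child otherwise.
The case where only $I$ is a leaf is symmetric.
When both are leaves, the least recorded value is $w(\Gamma)$.

The descent has $O(\log n)$ steps.
We carry $F(\min I)$ and $G(\max J)$ along,
so a step needs only the values of $\kappa$ on the points of the lower child of $I$
and of the upper child of $J$.
The value of $\kappa$ at a node is given by the two vertices of its convex hull
that are extreme in the directions normal to $\partial\Gamma$.
By~(F2), we can build the hulls of all nodes in $O(n\log n)$ time and space.
Process the halfplanes in the angular order of their inner normals.
Let each node remember its two extreme vertices, and advance them along its hull whenever it is consulted.
Each of these pointers makes at most one full turn,
so all the advances together take $O(n\log n)$ time.
\end{proof}

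\subsection{Optimization algorithm}

Run the scan~(F2) upwards and downwards to list the $O(n)$ hull edges of all prefixes and suffixes of $P$.
Apply Lemma~\ref{lem:line} to both halfplanes bounded by the line of each edge,
and start the walk with $w$ equal to the least value found.

During the walk we keep $\conv(P_{<i})$ by running the upward scan,
and $\conv(P_{>j})$ by undoing the downward scan, in $O(n)$ total time.
A visit to $(i,j)$ does the following.
If $|Q_{ij}|\leq1$, it replaces $w$ by $\min\{w,h(i,j)\}$.
Otherwise, if both hulls are nonempty, it finds their outer common tangents,
and for the orientation $\theta$ of each, it replaces $w$ by
\[
 \min\bigl\{w,\ \max\{h(i,j),\width_\theta(Q_{ij})\}\bigr\}.
\]
By~(F3), a visit takes $O(\log n)$ time.

\begin{theorem}\label{thm:one}
A two-line center of $n$ points in which one line has a prescribed orientation
can be found in $O(n\log n)$ time and $O(n\log n)$ space.
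\end{theorem}
\begin{proof}
Every value given to $w$ is the width of a feasible two-strip.
By Lemma~\ref{lem:walk}, it remains to check that $w\leq\max\{h(i,j),g(i,j)\}$ after each visit.
This is clear if $|Q_{ij}|\leq1$.
Otherwise, by~(F1), a strip of width $g(i,j)$ encloses $Q_{ij}$
and has an edge $e$ of $\conv(Q_{ij})$ on its boundary.
If $e$ joins $P_{<i}$ to $P_{>j}$, it lies on an outer common tangent, and the visit tries its orientation.
If not, $e$ is an edge of $\conv(P_{<i})$ or of $\conv(P_{>j})$.
The strip is then based on one of our halfplanes, so the inequality held before the walk began.
\end{proof}

\section{Fixed angle of intersection}\label{sec:angle}

In this section the orientations of the strips must differ by a given $\beta\in[0,\pi/2]$.
We assume $\beta>0$ until the proof of Theorem~\ref{thm:angle}.
We may widen the narrower strip, so it suffices to consider \emph{crosses}:
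pairs of strips of equal width that meet at angle $\beta$.

\subsection{Optimal configurations}

The complement of a cross consists of four open \emph{wedges}.
The boundary of a wedge consists of its apex and two open rays, one from each strip.
Call the wedge \emph{pinned} if each of the two open rays contains a point of $P$.

\begin{lemma}\label{lem:pinned}
If $w^*<\width(P)$, then some optimal cross has a pinned wedge.
\end{lemma}
\begin{proof}
Let $(\sigma_1,\sigma_2)$ be an optimal cross.
A point of $P$ is \emph{private} to one strip if it lies outside the other.
Both strips have private points, because $w^*<\width(P)$.
If $w^*=0$, one private point of each strip pins a wedge.
So let $\rho=w^*/2>0$, and suppose that no optimal cross has a pinned wedge.

Let $u$ and $v$ be the signed distances from the midlines of $\sigma_1$ and $\sigma_2$,
measured along unit normals at angle $\beta$.
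Every point of $P$ has $\min\{|u|,|v|\}\leq\rho$; call it \emph{tight} if equality holds.
Choose the optimal cross with the fewest tight points.
A \emph{contact} of a strip is a private point on its boundary.
Thus a tight point is a contact of $\sigma_1$ (with $|u|=\rho<|v|$),
a contact of $\sigma_2$ (with $|v|=\rho<|u|$), or an apex (with $|u|=|v|=\rho$).

Suppose that $\sigma_1$ has a contact. We make two observations.
First, both lines $u=\pm\rho$ carry a contact.
Otherwise a slight translation of $\sigma_1$ puts all its private points in its interior,
which keeps $P$ covered and reduces the number of tight points.
Second, contacts on different lines have opposite signs of $v$.
For if both have, say, $v>\rho$, slide $\sigma_2$ in the direction of decreasing $v$
until its upper line contains one of its private points.
The cross remains optimal, and this point pins a wedge together with one of the two contacts.

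Hence $uv$ has the same sign at all contacts of $\sigma_1$,
and both wedges of that sign have a contact of $\sigma_1$ on their boundary.
The same holds for $\sigma_2$.
If both strips have contacts, the two signs differ, since no wedge is pinned.
In every case, then, there is a sign $s=\pm1$ such that
$uv$ has sign $s$ at all contacts of $\sigma_1$ and sign $-s$ at all contacts of $\sigma_2$.

Now rotate the cross about the intersection of its midlines,
counting as positive the sense that turns the first normal toward the second.
At a fixed point of the plane, the derivatives with respect to the rotation angle satisfy
\[
 u\dot u=\frac{uv-u^2\cos\beta}{\sin\beta},\qquad
 v\dot v=\frac{v^2\cos\beta-uv}{\sin\beta}.
\]
A tight point at which $uv$ has sign $s$ has $|u|=\rho\leq|v|$, so $u\dot u$ has sign $s$.
A tight point at which $uv$ has sign $-s$ has $|v|=\rho\leq|u|$, so $v\dot v$ has sign $s$.
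After a small rotation in the sense $-s$, therefore, every point of $P$ has $\min\{|u|,|v|\}<\rho$.
Both strips can now be narrowed, a contradiction.
\end{proof}

\subsection{Envelopes}

A \emph{frame} consists of a rotation $M$ by a multiple of $\pi/2$
and a rotation $N$ by $\beta$ or $\beta+\pi$. There are eight frames.
Given a frame and $t\in[-1,1]$, we assign to each point $r$ the coordinates
\[
 u_r=\langle r,M(1,t)\rangle,\qquad v_r=\langle r,NM(1,t)\rangle,\qquad d_r=u_r-v_r .
\]
These are affine functions of $t$, and we usually omit the argument.
Since $N$ is not the identity, distinct points have distinct functions of each kind.
So all but finitely many $t$ are \emph{generic}:
no two points of $P$ have the same $u$, the same $v$, or the same $d$.

For $z\geq0$, let $K(a,b,z)$ be the cross formed by the strips $a\leq u\leq a+z$ and $b\leq v\leq b+z$.
Its width is $z/\sqrt{1+t^2}$, and its wedges are
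\begin{align*}
 W_1&=\{u<a,\ v<b\}, & W_2&=\{u<a,\ v>b+z\},\\
 W_3&=\{u>a+z,\ v<b\}, & W_4&=\{u>a+z,\ v>b+z\}.
\end{align*}
Every cross has this form for some frame and some $t$, with any chosen wedge as $W_1$:
let both normals point away from that wedge.

\begin{lemma}\label{lem:env}
Let $q\in P$ and $\xi,\eta\in\{u,v,d\}$,
and let $S(t)$ be either $\{r\in P\mid\xi_r(t)<\xi_q(t)\}$ or its complement in $P$.
In $O(n\log n)$ time we can partition $[-1,1]$ into $O(n)$ intervals, possibly single points,
on each of which either $S(t)$ is empty or one point, the \emph{witness},
attains $\max_{r\in S(t)}\eta_r(t)$.
The same holds for the minimum.
\end{lemma}
\begin{proof}
This is the standard bound for envelopes of half-lines.
A point belongs to $S(t)$ on an interval that is empty or contains $-1$ or $1$.
Consider the points whose intervals contain $1$.
No two of them appear on their upper envelope in the order $r,r',r,r'$ at generic values of $t$:
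both would be present from the second of these values on,
and the affine function $\eta_r-\eta_{r'}$ would change sign twice.
A sequence on $k$ symbols with no such alternation and no equal neighbors
has length at most $2k-1$~\cite{SA95}.
The remaining points are symmetric, and merging two envelopes takes linear time.
Hence any $k$ of the points have an envelope with $O(k)$ pieces,
also when each breakpoint and each interval endpoint is made a piece of its own.
Divide and conquer gives the time bound.
\end{proof}

\subsection{Candidate crosses}

The lines $d=\text{const}$ are parallel to the bisector of $W_1$.
For $q\in P$, split $P$ into $L_q=\{r\mid d_r<d_q\}$ and $R_q=P\setminus L_q$,
and define seven functions of $t$:
\begin{gather*}
 a_q=\min_{r\in R_q}u_r,\qquad b_q=\min_{r\in L_q}v_r,\qquad
 A_q=\max_{r\in L_q}u_r,\qquad B_q=\max_{r\in R_q}v_r,\qquad D_q=\max_{r\in L_q}d_r,\\
 V_q=\max\{v_r\mid u_r<u_q\},\qquad U_q=\max\{u_r\mid v_r<v_q\}.
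\end{gather*}
Here $r$ ranges over $P$, and $\max\emptyset=-\infty$.
Lemma~\ref{lem:env} applies to each of them.
We say that $q$ is \emph{active} at $t$ if $L_q\neq\emptyset$ and
\[
 D_q<a_q-b_q\leq d_q,
\]
that is, if the bisector of the wedge $\{u<a_q,\ v<b_q\}$ splits $P$ into exactly $L_q$ and $R_q$.
For an active $q$, let $p$ and $p'$ be the witnesses of $a_q$ and $b_q$,
called its first and second \emph{supports}, and put
\begin{equation}\label{eq:z}
 z_q=\max\{A_q-a_q,\ B_q-b_q,\ V_p-b_q,\ U_{p'}-a_q\}.
\end{equation}

\begin{lemma}\label{lem:cand}
Fix a frame and $t\in[-1,1]$.
\begin{enumerate}[(i)]
\item If $q$ is active, then $z_q\geq0$ and $K(a_q,b_q,z_q)$ encloses $P$.
\item If $K(a,b,z)$ encloses $P$ and its wedge $W_1$ is pinned, then some active $q$ has $z_q\leq z$.
\item If $t$ is generic, no two active points have the same first support or the same second support.
\end{enumerate}
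\end{lemma}
\begin{proof}
(i) Points of $R_q$ have $u\geq a_q$ and $v\leq b_q+z_q$,
and points of $L_q$ have $v\geq b_q$ and $u\leq a_q+z_q$.
So $P$ avoids $W_1$ and $W_4$.
Since $u_p=a_q$ and $v_{p'}=b_q$, the last two terms of~\eqref{eq:z} make $P$ avoid $W_2$ and $W_3$.
If $z_q$ were negative, the four sets $W_1,\ldots,W_4$ would cover the plane.

(ii) One pinning point has $u=a$ and $v<b$, so $d>a-b$.
The other has $v=b$ and $u<a$, so $d<a-b$.
Let $q$ have the least $d_q$ subject to $d_q\geq a-b$.
Then $R_q$ consists of the points with $u-a\geq v-b$, and it contains the first pinning point.
A point of $R_q$ with $u<a$ would lie in $W_1$, and one with $v>b+z$ would lie in $W_4$.
Hence $a_q=a$ and $B_q\leq b+z$.
In the same way, $L_q$ contains the second pinning point, $b_q=b$, and $A_q\leq a+z$.
By its choice, $q$ is therefore active.
Finally, $V_p\leq b+z$ and $U_{p'}\leq a+z$, because $P$ avoids $W_2$ and $W_3$.

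(iii) Let $q$ be active, with supports $p\in R_q$ and $p'\in L_q$.
From $d_{p'}<u_p-v_{p'}\leq d_p$ we get $u_{p'}<u_p$ and $v_p\leq v_{p'}$,
and the latter inequality is strict because $t$ is generic.
By~(i), no point of $P$ has both $u<u_p$ and $v<v_{p'}$.
So $p'$ is the point of least $v$ among those with $u<u_p$,
and $p$ is the point of least $u$ among those with $v<v_{p'}$.
Thus either support determines the other.
Together they determine $q$, as the point of least $d$ among those with $d\geq u_p-v_{p'}$.
\end{proof}

\subsection{Optimization algorithm}

For each of the eight frames we do the following.
\begin{enumerate}
\item Compute the seven functions of every point by Lemma~\ref{lem:env}.
\item For each $q$, overlay the partitions of $a_q,b_q,A_q,B_q,D_q$.
 In each of the $O(n)$ resulting intervals with $L_q\neq\emptyset$,
 activity is a pair of affine inequalities, so $q$ is active on a subinterval $I$.
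 If $I\neq\emptyset$, create a \emph{record} $(q,I,p,p')$, where $p$ and $p'$ are the supports.
\item For each record, locate $I$ in the partitions of $V_p$ and $U_{p'}$ by binary search,
 and cut $I$ at their breakpoints.
 Cut each part $O(1)$ more times, where the largest term of~\eqref{eq:z} changes.
 On each resulting \emph{piece}, $a_q$, $b_q$, and $z_q$ are affine.
 Evaluate these affine functions at both endpoints of the piece,
 and list the two crosses $K(a_q,b_q,z_q)$ so obtained.
\end{enumerate}
We also list a minimum-width strip enclosing $P$, completed arbitrarily to a cross,
and we return the narrowest cross listed.

\begin{theorem}\label{thm:angle}
For any $\beta\in[0,\pi/2]$, a two-line center of $n$ points whose lines make angle $\beta$
can be found in $O(n^2\log n)$ time and $O(n^2)$ space.
\end{theorem}
\begin{proof}
Let $\beta>0$.
Every listed cross encloses $P$, by Lemma~\ref{lem:cand}(i)
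and, at an endpoint not belonging to its piece, by continuity.
If $w^*=\width(P)$, the cross listed last is optimal.
Otherwise, by Lemmas~\ref{lem:pinned} and~\ref{lem:cand}(ii),
some piece contains a value $t$ with $z_q(t)/\sqrt{1+t^2}\leq w^*$.
On this piece write $z_q(t)=\lambda+\mu t$ and $t=\tan\theta$.
The width is then $\lambda\cos\theta+\mu\sin\theta$,
which is nonnegative and hence concave in $\theta$.
Its minimum is at an endpoint, so an optimal cross is listed.

Steps~1 and~2 take $O(n^2\log n)$ time and $O(n^2)$ space, and they create $O(n^2)$ records.
Step~3 takes $O(\log n)$ time per record,
plus constant time for each breakpoint of $V_p$ or $U_{p'}$ in the interior of $I$.
Two records with the same first support have intervals with disjoint interiors.
Indeed, otherwise they would share a generic $t$ and, by Lemma~\ref{lem:cand}(iii), belong to the same $q$,
whereas the records of one $q$ are disjoint.
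So each breakpoint of each $V_p$ is interior to at most one record with first support $p$.
The same holds for $U_{p'}$ and second supports.
There are $O(n^2)$ breakpoints in all, and the bounds follow.

Finally, let $\beta=0$; now only $M$ and the coordinate $u$ are needed.
Two parallel strips of equal width that enclose $P$
cover the sets $\{r\mid u_r<u_q\}$ and $\{r\mid u_r\geq u_q\}$ separately, for some $M$, $t$, and $q$.
For each $M$ and $q$, Lemma~\ref{lem:env} gives the least and greatest $u$ on both sets in $O(n\log n)$ time.
The larger of their two extents is a nonnegative function of $t$ with $O(n)$ affine pieces,
and as above it suffices to try the endpoints of the pieces.
\end{proof}

\end{document}
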